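\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\DS}{\operatorname{DS}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bH}{\mathbf H}
\newcommand{\pH}{{}^p\!H}
\newenvironment{stm}[1]{\textbf{#1.} \itshape}{\par}

\begin{document}
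\title[The DS functor for super Yangians]{Semisimplicity of the $DS$ functor for super Yangians and quantum loop superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ be an odd square-zero element of $\fg=\gl(m|n)$ or $\osp(m|2n)$ with $\fg_x$ non-abelian. We show that the homology of $x$ on a finite-dimensional simple module over the Yangian $Y(\fg)$ is a semisimple $Y(\fg_x)$-module. The theorem also covers quantum loop superalgebras, the types $F(4)$ and $G(3)$, and all simple modules with rational highest weight. The multiplicities are read off from a perverse sheaf on an affine toric variety.
\end{abstract}

\subjclass[2020]{17B37, 17B10, 16G20, 32S60}
\maketitle

\section{Introduction}

\subsection{The Duflo--Serganova functor}
An odd element $x$ of a Lie superalgebra $\fg$ with $[x,x]=0$ acts on each $\fg$-module $M$ as a differential. The homology $\DS_x(M)$ is a module over a smaller superalgebra $\fg_x$, see \cite{DS,GHSS}. If $x$ has rank $r$, this takes $\gl(m|n)$ to $\gl(m-r|n-r)$ and $\osp(m|2n)$ to $\osp(m-2r|2n-2r)$. The functor preserves superdimensions. It is not exact, so there is no formal reason for it to behave well on simple modules.

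\subsection{Serganova's conjecture and its loop version}
Serganova \cite{Se} conjectured that $\DS_x$ takes finite-dimensional simple modules over a basic classical Lie superalgebra to semisimple ones. Heidersdorf and Weissauer \cite{HW} proved this for $\gl(m|n)$, and Gorelik and Heidersdorf \cite{GH} for $\osp(m|2n)$. In \cite{GH} the composition factors are computed from arc diagrams, and a parity function then excludes extensions between them.

The same differential acts on modules over the Yangian and the quantum loop superalgebra of $\fg$. Here no arc diagrams are available. Moreover, simple modules have self-extensions, obtained by moving the spectral parameter, so parity cannot exclude extensions. We prove semisimplicity for these algebras by a geometric argument. As far as we know, the question has not been treated before.

\subsection{Main steps and results}

\subsubsection{The setting}
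Let $Y$ be the Yangian or the quantum loop superalgebra of a symmetric Cartan matrix; in the second case $q$ is not a root of unity. We assume that the Dynkin diagram begins with a chain $1,2,\dots,2r$ whose vertices $1,3,\dots,2r-1$ are isotropic, and we let $x$ be the sum of the corresponding Chevalley generators. The vertices $J$ outside the chain give a subalgebra $Y_J$ which supercommutes with $x$. For $\gl$ and $\osp$ this covers all ranks for which $\fg_x$ is non-abelian, and $J$ is the diagram of $\fg_x$; see \ref{examples}. Let $L(\Psi)$ be the simple module with rational highest weight $\Psi$. All finite-dimensional simple modules are of this form, up to parity.

\subsubsection{Passage to quivers}
In Section \ref{real} we realize $L(\Psi)$ in the cohomology of framed moduli spaces of a quiver. Eliminating the vertices that belong to $x$ gives a second quiver, whose representations contain some square matrices. The main observation is that $x$ is the first differential of the weight spectral sequence for the open set where these matrices are invertible (Proposition \ref{main}). This open set is the complement of a hypersurface, so extension by zero from it is exact on perverse sheaves. This exactness takes the place of the parity argument.

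\subsubsection{Multiplicities}
In \ref{GammaS} we attach to each \emph{balanced} dimension vector $w$ a quiver $\Gamma_S$, an affine toric variety $B_S$ with an action of a product $W_w$ of symmetric groups, and an open embedding $j:\{\Delta\ne0\}\to B_S$, where $\Delta$ is a product of determinants. Let $\delta_0$ be the skyscraper sheaf at the origin.

\medskip\noindent
\begin{stm}{Theorem A}
The composition factors of $\DS_x(L(\Psi))$ are the simple $Y_J$-modules $L_J(\Psi^w)$, for balanced $w$ with $\Gamma_S$ strongly connected. Such a $w$ contributes as many copies as there are factors $\delta_0\otimes\sgn$ in the $W_w$-equivariant perverse sheaf $j_!j^*\IC(B_S)$. These copies have the same parity, given by \eqref{eps}.
\end{stm}

\subsubsection{Semisimplicity and purity}
Write $\DS_r$ for $\DS_x$. Following \cite{GH}, call a module \emph{pure} if it does not contain a simple subquotient together with its parity shift.

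\medskip\noindent
\begin{stm}{Theorem B}
The $Y_J$-module $\DS_r(L(\Psi))$ is semisimple. It is pure if the Cartan matrix of $J$ is non-degenerate. For $r\ge2$ one has $\DS_r(L(\Psi))\cong\DS_{r-1}(\DS_1(L(\Psi)))$.
\end{stm}
\medskip

For the Yangian of $\gl(m|n)$, semisimplicity and purity hold over the whole of $Y(\gl(m-r|n-r))$, and the case of evaluation modules is the semisimplicity theorem of \cite{HW}; see \ref{glcase}. The theorem of \cite{GH} is not a formal consequence, because an $\osp$-module need not extend to the Yangian.

\subsection{Earlier work}
The description of simple modules by intersection forms, and the use of the decomposition theorem with transversal slices, follow Nakajima \cite{Na}. The operators on framed quiver moduli come from cohomological Hall algebras and quiver Yangians \cite{KS,Fr,RSYZ,LY}. Related realizations of simple modules, using potentials, are given in \cite{VV,Ne}. The elimination of vertices is modelled on quiver mutation; a reduction of quiver Yangians by ``Higgsing'' is discussed in \cite{Ba}. The weights of the determinant hypersurface were found by Perlman and Raicu \cite{PR}. For the $\DS$ functor on affine Lie superalgebras, which is a different setting, see \cite{GS}.

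\subsection{Index of definitions and notation}
The ground field is $\C$, and $\Pi$ is the parity shift.

\begin{center}
\begin{tabular}{ll}
$\Sigma$, $\zeta_{ij}$, $\eta_{ij}$, $g_{ij}$ & \ref{cartan}\\
$Y$, $L(\Psi)$ & \ref{algebra}\\
$O$, $J$, $x$ & \ref{elementx}\\
$\Gamma$, $\tilde\Gamma$, $\Psi^v$, $S(w)$, $W_w$ & \ref{quiver}\\
balanced, $\Gamma_S$, $B_S$, $\Delta$, $m(w)$, $\epsilon(w)$\quad & \ref{GammaS}\\
$M(v)$, $N(v)$, $\se_s$, $\sff_s$ & \ref{moduli}\\
$E_s$, $F_s$ & \ref{EF}\\
$D(S)$, $\Sing$, $\im$ & \ref{DofS}\\
$\cI_k$, $\cJ$ & Section \ref{det}
\end{tabular}
\end{center}

\section{Notation}

\subsection{Cartan data}\label{cartan}
Let $I=\{1,\dots,N\}$ carry a parity function $p$. Let $(b_{ij})$ be a symmetric integer matrix with $b_{ii}\neq0$ whenever $p(i)=\bar0$. We treat two cases at once:
\[
\begin{array}{lll}
\text{rational:}&\Sigma=\C,&\ell_c(u,z)=u-z-c/2,\\
\text{trigonometric:}&\Sigma=\C^\times,&\ell_c(u,z)=q^{-c}u-z,
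\end{array}
\]
where $q$ is not a root of unity. Put $\zeta_{ij}=1$ if $b_{ij}=0$. Put $\zeta_{ii}=\ell_{2b_{ii}}\ell_{-b_{ii}}$ if $p(i)=\bar1$ and $b_{ii}\ne0$. In all other cases put $\zeta_{ij}=\ell_{b_{ij}}$. Set
\[
\eta_{ij}=(-1)^{\deg\zeta_{ij}},\qquad g_{ij}(u,z)=\eta_{ij}\,\zeta_{ij}(u,z)/\zeta_{ij}(z,u).
\]
Note that $\zeta_{ii}(z,z)\neq0$ and $\eta_{ii}=-(-1)^{p(i)}$.

\subsection{The algebra $Y$}\label{algebra}
The generators are elements $e_i[\phi],f_i[\phi]$ of parity $p(i)$, linear in $\phi\in\C[\Sigma]$, and the coefficients of commuting invertible even series. In the rational case these series are $h_i(u)=1+\sum_{n\ge0}h_i[z^n]u^{-n-1}$. In the trigonometric case they are $h^\pm_i(u)=\sum_{\pm n\ge0}h^\pm_{i,n}u^{-n}$, and we put $h_i[z^n]=h^+_{i,n}-h^-_{i,n}$. The relations are
\begin{equation}\label{rel}
\begin{gathered}
h_i(u)e_j[\phi]h_i(u)^{-1}=e_j[\phi/g_{ij}(u,\cdot)],\\
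h_i(u)f_j[\phi]h_i(u)^{-1}=f_j[\phi\, g_{ij}(u,\cdot)],\\
[e_i[\phi],f_j[\phi']]=\delta_{ij}h_i[\phi\phi'].
\end{gathered}
\end{equation}
Here $g_{ij}$ is expanded at $u=\infty$, and at $u=0$ for $h_i^-$.

Up to normalization and shifts of $u$, these are the Drinfeld relations that involve the $h_i$. The Yangian and the quantum loop superalgebra are quotients of $Y$ by quadratic and Serre relations. See \cite{Pe,Ts,FT} for the Yangians of types $\gl$ and $\osp$, including the comparison with the RTT presentation, and \cite{Ya,Ts,XZ} for the trigonometric case. We shall only use \eqref{rel}.

Let $\Psi=(\Psi_i)_{i\in I}$ be rational functions, with $\Psi_i(\infty)=1$ in the rational case, and with finite non-zero values at $0$ and $\infty$ in the trigonometric case. Up to isomorphism there is one simple $\mathbb Z^I$-graded $Y$-module $L(\Psi)$ generated by an even vector of degree $0$ which is killed by all $e_i[\phi]$ and on which $h_i(u)$ acts by the expansion of $\Psi_i(u)$. By uniqueness, it is also the simple module of highest weight $\Psi$ over the quotients just mentioned. The highest weight of a finite-dimensional simple module is rational, because the vectors obtained from the highest one by the $f_i[z^n]$ span a finite-dimensional space.

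\subsection{The element $x$}\label{elementx}
Fix $r\ge1$ with $2r\le N$. Put $O=\{1,3,\dots,2r-1\}$ and $J=\{2r+1,\dots,N\}$. We assume that
\begin{equation}\label{chain}
\text{for } i\in O:\qquad b_{i,i+1}\ne0,\qquad b_{ij}=0\ \text{ unless }|i-j|=1.
\end{equation}
Set $x=\sum_{i\in O}e_i[1]$. Let $Y_J$ be the algebra attached to $J$, and write $L_J(\cdot)$ for its simple modules. On $L(\Psi)$ the operator $x$ has square zero and supercommutes with $Y_J$. These are among the quadratic Drinfeld relations, and they are also evident from the formulas of \ref{EF}. Thus $\DS_x(L(\Psi))=\ker x/\operatorname{im}x$ is a $Y_J$-module.

\subsubsection{Examples}\label{examples}
For $\gl(m|n)$ or $\osp(m|2n)$, take a base beginning with
\[
\varepsilon_1-\delta_1,\ \delta_1-\varepsilon_2,\ \varepsilon_2-\delta_2,\ \dots,\ \varepsilon_r-\delta_r .
\]
If $\fg_x$ is non-abelian, then \eqref{chain} holds, $x$ has rank $r$, and $J$ is a base of $\fg_x$. All square-zero odd elements of rank $r$ are conjugate to $x$ under the even group \cite{DS} (for $\gl(m|n)$, use instead the orbit of $x$, which consists of those of rank $r$ in $\fg_1$). This group acts on the Yangian and on its finite-dimensional modules.

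For $\gl(m|n)$ the remaining orbits of rank $r$ contain the sums of root vectors for $\pm(\varepsilon_i-\delta_i)$, $i\le r$. They are obtained by ordering each pair $\varepsilon_i,\delta_i$ accordingly, and \eqref{chain} still holds.

The distinguished diagrams of $F(4)$ and $G(3)$ satisfy \eqref{chain} with $r=1$, and $J$ is of type $A_2$ and $A_1$ respectively.

\section{Weights and quivers}

\subsection{The quiver of a highest weight}\label{quiver}
Put $\cV=I\times\Sigma$, and call $i$ the \emph{colour} of $(i,a)$. For a finitely supported $v:\cV\to\mathbb N$ set
\[
\Psi^v_i(u)=\Psi_i(u)\prod_{(j,a)\in\cV}g_{ij}(u,a)^{v_{(j,a)}} .
\]
Write $\Psi_i=P_i/Q_i$ with coprime polynomials. The quiver $\Gamma$ has vertices $\cV\cup\{*\}$ and the following arrows:
\begin{itemize}
\item one arrow $(i,a)\to(j,a')$ whenever $\zeta_{ij}(a,a')=0$;
\item $\operatorname{ord}_aP_i$ arrows $(i,a)\to*$ and $\operatorname{ord}_aQ_i$ arrows $*\to(i,a)$.
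\end{itemize}
It has no loops. Let $\tilde\Gamma$ be obtained by replacing each vertex of colour outside $O$ by countably many \emph{copies}, with the same arrows as the original.

Write $v=(w,k)$, where $k$ is the part of $v$ on the colours in $O$. Let $S(w)$ consist of the first $w_s$ copies of each $s$. Then $\tilde v=(S(w),k)$ is a dimension vector for $\tilde\Gamma$, with dimension one on the elements of $S(w)$. The group $W_w=\prod_s\mathfrak S_{w_s}$ permutes $S(w)$.

\subsection{The quiver $\Gamma_S$}\label{GammaS}
Let $S$ be a finite set of copies, and put $V_t=\C$ for $t\in S\cup\{*\}$. For a vertex $s$ of colour in $O$ define
\[
U_s=\bigoplus_{t\to s}V_t,\qquad U'_s=\bigoplus_{s\to t}V_t ,
\]
the sums being over arrows with $t\in S\cup\{*\}$. These spaces depend only on the subset $S_0\subset S$ of copies with colour outside $J$. For $S=S(w)$ and $s=(i,a)$, the number $\dim U'_s-\dim U_s$ is the order of $\Psi_i^w$ at $a$. We note:
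\begin{equation}\label{inout}
\parbox{0.8\textwidth}{for each $i\in O$, every $t\in S\cup\{*\}$ has as many arrows to the vertices of colour $i$ as from them.}
\end{equation}
Call $S$ (or $w$) \emph{balanced} if $\dim U_s=\dim U'_s$ for all $s$, and denote this number by $d_s$.

Let $S$ be balanced. The quiver $\Gamma_S$ has vertices $S\cup\{*\}$. Its arrows are those of $\tilde\Gamma$ between these vertices, together with one new arrow $t\to t'$ for each path $t\to s\to t'$ with $s$ of colour in $O$. It has no loops. In a representation of $\Gamma_S$ on the spaces $V_t$, the new arrows form square matrices $\varphi_s:U_s\to U'_s$.

Let $B_S$ be the affine quotient of the space of these representations by $(\C^\times)^S$. By \eqref{inout}, $\Delta=\prod_s\det\varphi_s$ is a function on $B_S$. Let $j$ be the inclusion of $\{\Delta\neq0\}$. For $S=S(w)$ define
\begin{gather}
m(w)=\big[\,j_!j^*\IC(B_S):\delta_0\otimes\sgn\,\big],\notag\\
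\epsilon(w)=a(S)+\#\{t\in S:\ t\text{ has even parity}\}\pmod 2 .\label{eps}
\end{gather}
The first number is a Jordan--H\"older multiplicity of $W_w$-equivariant perverse sheaves. In the second, $a(S)$ is the number of arrows of $\tilde\Gamma$ with both ends in $S\cup\{*\}$.

\subsection{Framed moduli}\label{moduli}
In the rest of this section the quiver is arbitrary, with a vertex $*$ and no loops at other vertices. For a dimension vector $v$ on the other vertices, let $M(v)$ be the moduli space of representations $V$ generated by $V_*=\C$. It is smooth, and it is projective over the affine quotient \cite{Ki}. Put
\[
N(v)=\operatorname{im}\big(H^*_c(M(v))\to H^*(M(v))\big).
\]
The space $M(0)$ is an affine space. Hence $N(0)=\C$ if there is no loop at $*$, and $N(0)=0$ otherwise.

For $s\ne*$ let $Z_s$ be the variety of pairs $(V,\ell)$, where $V\in M(v)$ and $\ell\subset V_s$ is a line killed by the arrows leaving $s$. It has proper maps $\iota:Z_s\to M(v)$ and $\kappa:Z_s\to M(v-s)$, the second given by $V/\ell$. The map $\kappa$ is the bundle of one-dimensional quotients of $\ker(\bigoplus_{t\to s}V_t\to V_s/\ell)$, so $Z_s$ is smooth. With $y=c_1(\ell)$ put
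\[
\se_s[\phi]=\kappa_*\,\phi(y)\,\iota^*,\qquad \sff_s[\phi]=\iota_*\,\phi(y)\,\kappa^* .
\]
These operators preserve $\bigoplus_vN(v)$.

Let $\alpha$ be a power series in variables $y_{s,n}$ ($1\le n\le v_s$) which is alternating in the variables of each vertex. Divide it by the Vandermonde determinants and evaluate at the Chern roots of the $V_s$. This gives a class $\theta(\alpha)\in H^*(M(v))$. Below, a product over arrows includes a product over the variables $y_t$ of the vertex $t$, and $y_*=0$. Residues are taken after expanding $(y-y_t)^{-1}$ in powers of $y_t/y$.

\subsection{}\label{formulas}
\begin{stm}{Lemma}
One has
\begin{align*}
\se_s[\phi]\,\theta(\alpha)&=\theta\Big(\Res_y\frac{\phi(y)\,\alpha(y,\dots)}{\prod_{t\to s}(y-y_t)}\Big),\\
\sff_s[\phi]\,\theta(\alpha)&=\pm\,\theta\Big(\operatorname{Alt}\ \phi(y)\prod_{s\to t}(y-y_t)\cdot\alpha\Big).
\end{align*}
Here $y$ is the first variable of the vertex $s$, and $\operatorname{Alt}$ is the alternating sum over the choice of this variable.
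\end{stm}

\begin{proof}
The first formula is the push-forward formula for the projective bundle $\kappa$. The Chern polynomial of $V_s/\ell$, which appears there in the numerator, is the ratio of the two Vandermonde determinants. For the second, $Z_s$ is the transversal zero locus of $\ell\to\bigoplus_{s\to t}V_t$ in the bundle of lines in $V_s$. Multiply by the Euler class and push forward along this bundle.
\end{proof}

\subsection{}\label{origin}
\begin{stm}{Lemma}
For $v\ne0$ one has $N(v)=\sum_{s,\phi}\sff_s[\phi]N(v-s)$, and no non-zero element of $N(v)$ is killed by all $\se_s[\phi]$. In particular, $N(v)$ lies in even degrees and in the image of $\theta$.
\end{stm}

\begin{proof}
Let $C\subset M(v)$ be the fibre over the origin of the affine quotient. It consists of the nilpotent representations. Scaling the arrows contracts the affine quotient, so $N(v)$ is the image of $H_*(C)$ in $H^*(M(v))$.

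Each $V\in C$ has a composition series with one-dimensional factors and with $V_*$ on top. The variety $\tilde C$ of such series is a disjoint union of iterated projective bundles, built from the maps $\kappa$ over the origin of $M(0)$. It surjects onto $C$. By \cite[Corollaire 8.2.8]{De}, applied in a smooth compactification of $M(v)$, the groups $H_*(\tilde C)$ and $H_*(C)$ have the same image in $H^*(M(v))$. The cohomology of $\tilde C$ is spanned by monomials in the Chern classes of the composition factors. Their images are obtained from $N(0)$ by products of the $\sff_s[y^n]$. This proves the first claim.

Poincar\'e duality induces a non-degenerate form on $N(v)$, for which $\se_s[\phi]$ is adjoint to $\sff_s[\phi]$. So the second claim follows from the first.
\end{proof}

\subsection{}\label{mult}
Let $\pi:M(v)\to B$ be any projective map to an affine variety, equivariant for a $\C^\times$-action that contracts $B$ to a point $0$. Then $H_c^*(M(v))$ and $H^*(M(v))$ are the costalk and the stalk at $0$ of $\pi_*\C$. This complex is semisimple \cite{BBD}. The map from costalk to stalk vanishes on the cohomology of each simple summand other than $\delta_0$. Therefore \emph{$N(v)$ is the multiplicity space of $\delta_0$ in $\bigoplus_n\pH^n(\pi_*\C)$}. This identification is compatible with correspondences over $B$.

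\section{Realization of the simple modules}\label{real}

\subsection{Alternating functions}\label{EF}
Order $\cV$ so that the colours in $O$ come first. Let $\cA_v$ be the space of power series in the $y_{s,n}$ that are alternating in the variables of each vertex. Using the order, we regard them as alternating functions of all their arguments. To a variable $y$ of the vertex $(i,a)$ attach $z=a+y$ in the rational case and $z=ae^y$ in the trigonometric case.

For a variable $y$ of the vertex $s$ of colour $i$, put
\[
P_s(y)=P_i(z)\prod\zeta_{ij}(z,z'),\qquad Q_s(y)=Q_i(z)\prod\zeta_{ij}(z',z).
\]
The products run over all other variables $z'$ present, and $j$ is the colour of $z'$. By the definition of $\Gamma$,
\begin{equation}\label{units}
P_s(y)=\text{unit}\cdot\prod_{s\to t}(y-y_t),\qquad Q_s(y)=\text{unit}\cdot\prod_{t\to s}(y-y_t).
\end{equation}
Define $E_s[\phi]:\cA_v\to\cA_{v-s}$ and $F_s[\phi]:\cA_{v-s}\to\cA_v$ by
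\[
E_s[\phi]\alpha=\Res_y\frac{\phi(y)\alpha(y,\dots)}{Q_s(y)},\qquad
F_s[\phi]\alpha=\sum_n\pm(\phi P_s)(y_{s,n})\,\alpha(\dots,\widehat{y_{s,n}},\dots).
\]
The sign is that of moving $y_{s,n}$ to the first place. Then
\begin{equation}\label{comm}
E_s[\phi]F_t[\phi']+F_t[\phi']E_s[\phi]=\delta_{st}\Res_y\big(\phi\phi'P_s/Q_s\big).
\end{equation}
Indeed, the term of $E_sF_t\alpha$ in which the variable just added is removed gives the right-hand side. In any other term, the added variable $z'$ contributes a factor $\zeta_{ij}(z',z)$ to $Q_s$, and the removed variable $z$ contributes the same factor to $P_t$. These factors cancel, and the terms add up to $-F_tE_s\alpha$.

\subsection{Passage to cohomology}\label{alt}
The same formulas define operators $E_s,F_s$ for the vertices of $\tilde\Gamma$. By \eqref{units} and Lemma \ref{formulas}, they descend under $\theta$ to operators
\begin{equation}\label{dress}
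E_s[\phi]=\sum_{n\ge0}c_n\,\se_s[y^n\phi],\qquad F_s[\phi]=\sum_{n\ge0}\sff_s[y^n\phi]\,c'_n
\end{equation}
on the spaces $N(S,k)$. Here $c_n,c'_n$ are power series in the other variables, and $c_0,c'_0$ are invertible. Conversely, $\se_s$ and $\sff_s$ have expressions of the same kind in terms of $E_s$ and $F_s$. So Lemma \ref{origin} and \eqref{comm} hold for these operators. Put
\[
L_v=N(\tilde v)^{\sgn},\qquad L=\bigoplus_vL_v,
\]
where the superscript denotes the sign-isotypic part for $W_w$.

The space $\cA_v$ is the sign part of $\cA_{\tilde v}$. On it, $E_s$ is the operator of the last copy of $s$, and $F_s$ is the alternation of the operator of a new copy. Hence the operators of \ref{EF} act on $L$, and we have the following rule.
\begin{equation}\label{rule}
\parbox{0.82\textwidth}{On sign parts, the joint kernel of the $E_s[\phi]$ and the sum of the images of the $F_s[\phi]$ are the sign parts of the corresponding spaces formed with all copies of $s$.}
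\end{equation}

\subsection{}\label{realization}
\begin{stm}{Proposition}
The space $L$ carries an action of $Y$, and $L\cong L(\Psi)$.
\end{stm}

\begin{proof}
Let $h_i(u)$ act by multiplication by $\Psi_i(u)\prod g_{ij}(u,z')$, the product being over all variables. Put $E_i[\phi]=\sum_aE_{(i,a)}[\phi(z)]$, and define $F_i[\phi]$ likewise. These sums are finite on $L_v$, since $M(\tilde v+s)$ is empty unless $s$ receives an arrow from $*$ or from the support of $v$.

Choose signs $\sigma_{ij}$ with $\sigma_{ij}\sigma_{ji}=-(-1)^{p(i)p(j)}\eta_{ij}$, and with $\sigma_{ij}=1$ for $i\in O$. This is possible by \ref{cartan} and \eqref{chain}. On vectors with $n_j$ variables of colour $j$ put
\[
e_i[\phi]=\sigma_{ii}\prod_j\sigma_{ij}^{n_j}\,E_i[\phi],\qquad f_i[\phi]=\prod_j(\eta_{ij}\sigma_{ij})^{n_j}\,F_i[\phi].
\]
The first two relations in \eqref{rel} are clear. The third follows from \eqref{comm}: the sum of the residues of $\phi\,h_i\,dy$ over $\Sigma$ is $h_i[\phi]$, and $h_i=\prod_j\eta_{ij}^{n_j}\cdot P_s/Q_s$.

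A polynomial can be prescribed to any finite order at finitely many points. So on any finite sum of the $L_v$, each $E_s[\phi]$ or $F_s[\phi]$ agrees with some $E_i[\phi']$ or $F_i[\phi']$. By Lemma \ref{origin} and \eqref{rule}, $L$ is generated by $L_0=\C$, and each non-zero vector of $L_v$ is sent to a non-zero vector of $L_0$ by a product of operators $E_s[\phi]$. Given an arbitrary non-zero vector, apply this to a component with $|v|$ maximal; the same product kills the other components. Thus $L$ is simple, with highest weight $\Psi$.
\end{proof}

\section{$\DS$-functor}

\subsection{}\label{DofS}
By the choice of signs, $x=\sum_sE_s[1]$, where $s$ runs over the vertices of colour in $O$. It preserves $w$ and lowers $|k|$ by one. For a finite set $S$ of copies, let $D(S)$ be the homology of $x$ on $\bigoplus_kN(S,k)$. Then
\[
\DS_x(L(\Psi))=\bigoplus_wD_w,\qquad D_w=D(S(w))^{\sgn}.
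\]
The Chern classes $y_t$ ($t\in S$) act on $D(S)$. So do the $E_t,F_t$ for $t$ of colour in $J$, since they anticommute with $x$. The generators $e_j,f_j$ ($j\in J$) differ from $E_j,F_j$ by signs which depend only on $w$ and $|k|$. Define
\[
\Sing(S)=\bigcap_{t,\phi}\ker E_t[\phi],\qquad \im(S)=\sum_{t,\phi}F_t[\phi]D(S\setminus t),
\]
where $t$ runs over $S\setminus S_0$. These are subspaces of $D(S)$.

\subsection{}\label{balanced}
\begin{stm}{Lemma}
If $S$ is not balanced, then $D(S)=0$.
\end{stm}

\begin{proof}
By \eqref{inout} there is an $s$ with $\dim U_s>\dim U'_s$. By \eqref{comm},
\[
xF_s[\phi]+F_s[\phi]x=\Res_y\phi P_s/Q_s ,
\]
and the right-hand side is a power series in the nilpotent classes $y_t$, $t\in S_0$. After setting all $y_t=0$, the function $P_s/Q_s$ has a pole. So for a suitable $\phi$ the right-hand side is invertible, and the homology vanishes.
\end{proof}

\subsection{Removing the units}\label{theta}
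For $s$ of colour in $O$, write $Q_s(y)=u_s(y)\prod_{t\to s}(y-y_t)$. The unit $u_s$ involves only $y$ and the $y_t$ with $t\in S_0$. Multiplication by $\Theta=\prod_{s,n}u_s(y_{s,n})$ is an automorphism of $N(S,k)$. It commutes with permutations of copies, with the $y_t$, and with all operators of colour in $J$. By Lemma \ref{formulas},
\begin{equation}\label{bare}
\Theta^{-1}x\,\Theta=\sum_s(-1)^{\sum_{s'<s}k_{s'}}\,\se_s[1].
\end{equation}
From now on we use the right-hand side as the differential.

For $t$ of colour in $J$, the coefficients in \eqref{dress} involve only the $y_{t'}$ with $t'\in S$, and a sign $(-1)^{|k|}$. So $\Sing(S)$ and $\im(S)$ do not change if $E_t,F_t$ are replaced by $\se_t,\sff_t$.

\subsection{}\label{criterion}
\begin{stm}{Lemma}
Assume that for every $S$
\begin{equation}\label{star}
D(S)=\Sing(S)\oplus\im(S),\qquad y_t\Sing(S)=0\quad(t\in S).
\end{equation}
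Then $\DS_x(L(\Psi))\cong\bigoplus_w\Sing(S(w))^{\sgn}\otimes L_J(\Psi^w)$.
\end{stm}

\begin{proof}
By \eqref{rule}, $D_w$ is the direct sum of the space of singular vectors for $Y_J$ and the sum of the images of the $F_t[\phi]$. By induction on $|w|$, the singular vectors generate the module.

Let $d\in D_w$ be a non-zero singular vector, homogeneous in $|k|$. Since the $y_t$ kill $d$, each $h_j(u)$ with $j\in J$ acts on it by $\Psi^w_j(u)$. So $Y_Jd$ is spanned by $d$ and by images of the $F_t[\phi]$, and its only singular vectors are the multiples of $d$. As in the proof of Proposition \ref{realization}, $Y_Jd$ is therefore simple. A basis of singular vectors gives the stated decomposition.
\end{proof}

\section{The determinant hypersurface}\label{det}

\subsection{One matrix}
Let $X=\Hom(U,U')$ with $\dim U=\dim U'=d$, and let $G=GL(U)\times GL(U')$. We work in the $G$-equivariant derived category. For $0\le k\le d$ put
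\[
X_k=\{(\varphi,K):\ K\subset\ker\varphi,\ \operatorname{codim}_UK=k\}.
\]
This variety is smooth of dimension $n_k=k(2d-k)$. Let $\cI_k$ be the direct image of $\C[n_k]$ on $X$.

Over a matrix of rank $l\le k$, the fibre of $X_k$ is a Grassmannian of dimension $(k-l)(d-k)$. Hence the part of $X_k\times_XX_{k'}$ over the matrices of rank $l$ is irreducible of dimension
\[
\tfrac12\big(n_k+n_{k'}-(k-l)^2-(k'-l)^2\big).
\]
Taking $k'=k$ shows that $X_k$ is a small resolution. So $\cI_k$ is the intersection complex of the matrices of rank at most $k$. Now take $k'=k-1$. By \cite[\S8.6]{CG},
\[
\Hom(\cI_k,\cI_{k-1}[1])=H^{BM}_{n_k+n_{k-1}-1}(X_k\times_XX_{k-1}).
\]
This is the top homology group, and only $l=k-1$ contributes. It is therefore one-dimensional. It is spanned by the morphism $\xi_k$ attached to the smooth correspondence $\{(\varphi,K\subset K'):\varphi(K')=0\}$.

Let $\cJ$ be the extension by zero of $\C[d^2]$ from the invertible matrices. We use the following result, which is the dual of \cite[Theorem 1.3 and \S2.4]{PR}: \emph{the non-zero graded pieces of the weight filtration of $\cJ$ are $\operatorname{gr}^W_{d^2-d+k}\cJ=\cI_k$ for $0\le k\le d$, and the extensions between consecutive pieces do not split.} Thus the connecting morphisms $\cI_k\to\cI_{k-1}[1]$ are non-zero multiples of the $\xi_k$.

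\subsection{Several matrices}\label{several}
Now let $X=\prod_s\Hom(U_s,U'_s)$. Let $G$, $X_k$, $\cI_k$ (for $k=(k_s)$) and $\cJ$ be the corresponding products. Up to a shift of the index, the graded pieces of the weight filtration of $\cJ$ are $\bigoplus_{|k|=n}\cI_k$. The connecting morphism is the differential of a tensor product of complexes. So, after rescaling the $\cI_k$, it equals
\begin{equation}\label{connect}
\sum_s(-1)^{\sum_{s'<s}k_{s'}}\,\xi^{(s)} ,
\end{equation}
where $\xi^{(s)}$ is given by the above correspondence in the factor $s$.

\section{Computation of $\DS_x(L)$ in terms of perverse sheaves}

Fix a finite balanced set $S^+$ of copies, and let $S_0$ be its part of colour outside $J$. In this section $S$ runs over the sets with $S_0\subset S\subset S^+$. They all have the same spaces $U_s,U'_s$, and we use these in \ref{several}. Put $B=B_{S^+}$ and $D=\bigoplus_SD(S)$.

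\subsection{The functor $\bH$}
Let $M_S$ be the framed moduli space of $\Gamma_S$, and let $\pi_S:M_S\to B_S\subset B$ be the projection. The matrices $\varphi_s$ give a smooth map $M_S\to[X/G]$.

A representation of $\tilde\Gamma$ of dimension $(S,k)$ gives one of $\Gamma_S$, by composing $U_s\to V_s\to U'_s$. The former is generated by $V_*$ if and only if the latter is and all the maps $U_s\to V_s$ are onto. Hence
\begin{equation}\label{fibre}
M(S,k)=M_S\times_{[X/G]}[X_k/G].
\end{equation}
For an equivariant complex $\cK$ on $X$, let $\cK_S$ be its inverse image on $M_S$. Put
\[
\bH^n_S(\cK)=\pH^{\,n+\dim M_S-\dim X}(\pi_{S*}\cK_S),\qquad \bH(\cK)=\bigoplus_{S,n}\bH^n_S(\cK).
\]
This is a perverse sheaf on $B$.

For $t\in S\setminus S_0$, the correspondence $M_S\leftarrow Z_t\to M_{S\setminus t}$ lies over $B$ and over $[X/G]$. Its Thom class and trace map define operators $\se_t,\sff_t$ on $\bH(\cK)$. These operators and the Chern classes $y_t$ are natural in $\cK$ and commute with connecting homomorphisms. Let $\fA$ be the free algebra on the symbols $\se_t,\sff_t,y_t$ and on symbols for the projections to the $\bH^n_S$. It acts on $\bH(\cK)$.

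Let $j:\{\Delta\ne0\}\to B$ be the inclusion, and put $\cP=j^*\bH(\C_X[\dim X])$.

\subsection{}\label{main}
\begin{stm}{Proposition}
The perverse sheaf $j_!\cP$ has an $\fA$-stable filtration whose associated graded object is semisimple, with $\delta_0$-isotypic part $\delta_0\otimes D$. The resulting operators $\se_t,\sff_t,y_t$ on $D$ are those of \ref{theta}.
\end{stm}

\begin{proof}
The weight filtration of $\cJ$ gives a spectral sequence
\[
E_1=\bigoplus_k\bH(\cI_k)\ \Longrightarrow\ \bH(\cJ),
\]
compatible with the operators. The map $M_S\to[X/G]$ is smooth, so this filtration pulls back to the weight filtration of a mixed Hodge module on $M_S$. Since $\pi_S$ is projective, the spectral sequence degenerates at $E_2$ \cite[Proposition 2.15]{Sa}.

By \eqref{fibre} and proper base change, $\bH(\cI_k)$ is the sum of the perverse direct images of the constant sheaves on the $M(S,k)$. It is semisimple, and by \ref{mult} the multiplicity space of $\delta_0$ in it is $\bigoplus_SN(S,k)$. (For the $\C^\times$-action, scale all arrows except those ending at a vertex of colour in $O$.)

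Under \eqref{fibre}, the correspondence defining $\xi^{(s)}$ becomes $Z_s$, with $\ell=K'/K$. Comparing \eqref{connect} with \eqref{bare}, we see that $d_1$ induces our differential on the multiplicity space. So the $\delta_0$-isotypic part of $E_2=E_\infty$ is $\delta_0\otimes D$. For $t\in S\setminus S_0$, the correspondence $Z_t$ for $\tilde\Gamma$ is the base change of that for $\Gamma_S$. Hence the operators agree.

Finally, $\pi_S$ is proper, so $\pi_{S*}\cJ_S$ is the extension by zero of its restriction to $\{\Delta\neq0\}$. The embedding $j$ is affine, so $j_!$ is exact on perverse sheaves \cite[4.1.3]{BBD}. Thus $\bH(\cJ)=j_!\cP$, compatibly with $\fA$.
\end{proof}

\subsection{The toric decomposition}
The ring $\C[B]$ is spanned by the products of oriented cycles. The orbits $\mathcal O_F$ of the torus that scales the arrows correspond to the sets $F$ of arrows of $\Gamma_{S^+}$ which are unions of oriented cycles. The closure $B_F$ of $\mathcal O_F$ is the product of the analogous varieties for the connected components of $F$. The decomposition theorem and equivariance give
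\begin{equation}\label{dec}
\cP=\bigoplus_Pj^*P\otimes\cN_P .
\end{equation}
Here $P$ runs over distinct intersection complexes $\IC(B_F,\mathcal E)$ with $j^*P\neq0$, and $\mathcal E$ is a rank one local system on $\mathcal O_F$. Each $\cN_P$ is a finite-dimensional $\fA$-module. Let $F_*$ be the component of $F$ containing $*$; it may have no arrows.

\subsection{}\label{bad}
\begin{stm}{Lemma}
For each $P$ in \eqref{dec}, every element of $S_0$ is a vertex of $F_*$. If $F\neq F_*$, then $\delta_0$ is not a composition factor of $j_!j^*P$.
\end{stm}

\begin{proof}
Since $\Delta$ does not vanish identically on $B_F$, some monomial of $\Delta$ uses only arrows of $F$. Such a monomial matches, for each $s$, the arrows into $s$ with the arrows out of $s$.

Suppose that some elements of $S_0$ are not vertices of $F_*$. Among them choose $t$ with the smallest colour $2l$. By \eqref{chain} there is an arrow from $t$ to a vertex $s$ of colour $2l-1$. The matching gives an arrow $t\to t'$ of $F$ through $s$. Then $t'$ is not a vertex of $F_*$ either, so its colour is $2l$ by minimality. Put $b=b_{2l-1,2l}\ne0$. The spectral parameter of $t'$ is obtained from that of $t$ by subtracting $b$, or by multiplying by $q^{-2b}$. Repeating the argument gives infinitely many elements of $S_0$, a contradiction.

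Now let $F=F_*\sqcup F'$ with $F'\neq\emptyset$. Then $B_F=B_{F_*}\times B_{F'}$ and $P=P'\boxtimes P''$. The function $\Delta$ involves only arrows between vertices of $S_0\cup\{*\}$, so it is pulled back from the first factor. Hence each composition factor of $j_!j^*P$ has the form $P'''\boxtimes P''$. Its support has positive dimension.
\end{proof}

\subsection{}\label{good}
\begin{stm}{Lemma}
Let $F=F_*$ have vertex set $S'\cup\{*\}$, and assume that $\cN_P\neq0$. Then $F$ consists of all arrows of $\Gamma_{S'}$, and $P=\IC(B_{S'})$. The $\fA$-module $\cN_P$ is simple and satisfies \eqref{star}. Its singular vectors form the line $\cN_P(S')$, which lies in degree $n=0$. Conversely, $\cN_P\ne0$ for $P=\IC(B_{S'})$ whenever $\Gamma_{S'}$ is strongly connected.
\end{stm}

\begin{proof}
The component $\cN_P(S)$ vanishes unless $S\supset S'$. For such $S$, consider the open set where all arrows of $F$ are non-zero. It is defined by an invariant monomial. Use the torus $(\C^\times)^{S'}$ to set the arrows of a spanning tree of $F$ equal to $1$. This identifies $\pi_S$ over the open set with
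\[
\mathcal O_F\times M^F(S\setminus S')\longrightarrow\mathcal O_F\times B^F .
\]
Here $M^F$ and $B^F$ are the framed moduli space and the affine quotient of a new quiver, obtained from $\Gamma_S$ by deleting $F$ and identifying $S'$ with $*$.

It follows that $\mathcal E$ is trivial. By \ref{mult}, $\cN_P(S)$ is the space $N(S\setminus S')$ of the new quiver. The operators attached to $t\notin S'$ are those of the new quiver, and the operators attached to $t\in S'$ act by zero.

By Lemma \ref{origin}, $\cN_P$ is generated by $\cN_P(S')=N(0)$ and has no other singular vectors. It is non-zero exactly when the new quiver has no loop at $*$, that is, when $F$ contains all arrows of $\Gamma_{S'}$. In that case $\cN_P(S')$ is a line, so $\cN_P$ is simple and satisfies \eqref{star}. Also $\pi_{S'}$ is then birational onto $B_{S'}$, so this line has degree $0$.
\end{proof}

\section{Semisimplicity of $\DS_x(L)$}

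\subsection{}\label{thm}
\begin{stm}{Theorem}
Assume \eqref{chain}. For every rational highest weight $\Psi$ there is an isomorphism of $Y_J$-modules
\[
\DS_x(L(\Psi))\cong\bigoplus_w\Pi^{\epsilon(w)}L_J(\Psi^w)^{\oplus m(w)} ,
\]
where $w$ runs over the balanced dimension vectors for which $\Gamma_{S(w)}$ is strongly connected.
\end{stm}

\begin{proof}
Fix $S^+$ as in the previous section. Let $\mathfrak a\subset\fA$ be the annihilator of the finitely many simple modules $\cN_P$ of Lemma \ref{good}. The algebra $\fA/\mathfrak a$ is semisimple.

Take an element of $\mathfrak a$. By \eqref{dec} and Lemma \ref{bad}, its image in $j_!\cP$ has no composition factor $\delta_0$. The same is then true of its image in any $\fA$-stable subquotient. By Proposition \ref{main}, $\mathfrak a$ kills $D$. So $D$ is a direct sum of copies of the modules $\cN_P$, and \eqref{star} holds for $D$. Since $S^+$ was arbitrary, Lemmas \ref{balanced} and \ref{criterion} show that
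\[
\DS_x(L(\Psi))\cong\bigoplus_w\Sing(S(w))^{\sgn}\otimes L_J(\Psi^w).
\]

To compute the multiplicity, take $S^+=S=S(w)$. The group $W_w$ then acts on the spectral sequence of Proposition \ref{main}. By Lemma \ref{good}, $\Sing(S)=0$ unless $\Gamma_S$ is strongly connected. In that case $\Sing(S)$ is the contribution of the summand $j^*\IC(B_S)$ of $\cP$, which occurs once. Thus $\dim\Sing(S)^{\sgn}=m(w)$.

It remains to find the parity. By Lemma \ref{good}, singular vectors lie in degree $n=0$. So they are represented by classes in $N(S,k)$ of cohomological degree $\dim M(S,k)$. By Lemma \ref{origin} this degree is even. On the other hand,
\[
\dim M(S,k)=a(S)+\sum_s(2d_sk_s-k_s^2)-|S|.
\]
Hence
\begin{equation}\label{parity}
|k|\equiv a(S)+|S|\pmod2 .
\end{equation}
The parity of the vector is $|k|+\sum_{t\in S}p(t)$, which equals $\epsilon(w)$.
\end{proof}

This proves Theorem A and the first statement of Theorem B.

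\subsubsection{Example}
Take $\gl(1|2)$ with $r=1$ and $b_{12}=1$. The natural module has $\Psi_1=(u+1)/u$ and $\Psi_2=1$. The only balanced $w$ is the single vertex $(2,-\frac12)$, which lies on the cycle
\[
*\to(1,0)\to(2,-\tfrac12)\to(1,-1)\to*
\]
of $\Gamma$. So $\Gamma_S$ is a cycle of length two, $B_S=\C$, and $\Delta$ is a coordinate. We get $m(w)=1$ and $\epsilon(w)=1$, in agreement with $\DS_x(\C^{1|2})=\C^{0|1}$.

\subsection{}\label{pure}
\begin{stm}{Corollary}
If $\det(b_{jj'})_{j,j'\in J}\neq0$, then $\DS_x(L(\Psi))$ is pure, and $m(w)$ is the multiplicity of $L_J(\Psi^w)$ in it, counted together with its parity shift.
\end{stm}

\begin{proof}
It suffices to show that a balanced $w$ is determined by $(\Psi^w_j)_{j\in J}$. Let $\tau$ be the shift of $\Sigma$ by $\frac12$, or by $q$. The group of divisors on $\Sigma$ is a free module over $\mathbb Z[\tau^{\pm1}]$. The divisor of $\Psi^w_i/\Psi_i$ is obtained from $w$ by a matrix over this ring. For $\tau=e^\varepsilon$, its entries are $2b_{ij}\varepsilon+O(\varepsilon^2)$.

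Being balanced means that $\Psi_1^w,\Psi^w_3,\dots,\Psi^w_{2r-1}$ have zero divisor. By \eqref{chain}, this determines $w$ on the colours $2,4,\dots,2r$ in turn. The $J\times J$ block of the matrix has non-zero determinant, so the remaining colours are determined too.
\end{proof}

\subsection{}
\begin{stm}{Corollary}
For $r\ge2$ one has $\DS_r(L(\Psi))\cong\DS_{r-1}(\DS_1(L(\Psi)))$.
\end{stm}

\begin{proof}
Write $x=e_1[1]+x'$. The homology of $x$ is computed by a spectral sequence which starts from $\DS_{r-1}(\DS_1(L(\Psi)))$. This module is semisimple, by Theorem \ref{thm} applied twice. Put
\[
\chi_\Psi(v)=\sum_{s\to t}v_sv_t+|v|\pmod2 ,
\]
where the sum is over the arrows of $\Gamma$ and $v_*=1$. Condition \eqref{parity} says that $\chi_\Psi(w,k)=0$.

For $s=(i,a)$, the number of arrows joining $s$ to $*$ and to the vertices of $v$, counted with multiplicity, is congruent to $\operatorname{ord}_a\Psi^v_i$ modulo $2$. Hence $\chi_\Psi(v+v')=\chi_\Psi(v)+\chi_{\Psi^v}(v')$. So the singular vectors of the iterated homology also satisfy \eqref{parity}.

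The higher differentials supercommute with $Y_J$, preserve $w$, and lower $|k|$ by one. They therefore kill all singular vectors, and so they vanish. Thus the iterated homology is an associated graded module of $\DS_r(L(\Psi))$, which is semisimple.
\end{proof}

This completes the proof of Theorem B.

\subsection{The $\gl$-case}\label{glcase}
The Yangian $Y(\gl(m|n))$ has additional Gauss currents $d_l(u)$, $1\le l\le m+n$. Those with $l>2r$ generate, together with $Y_J$, a copy of $Y(\gl(m-r|n-r))$; see \cite{Pe,Ts}.

Conjugation by $d_l(u)$ multiplies the argument of $f_j[\phi]$ by a rational function, which is $1$ unless $j\in\{l-1,l\}$. So $d_l(u)$ acts on $L_v$ by its highest weight times a product over the variables of colours $l-1$ and $l$. For $l>2r$ it therefore acts by scalars on the singular vectors in $D_w$, by \eqref{star}. Hence the decomposition of Theorem \ref{thm} is one of $Y(\gl(m-r|n-r))$-modules. These scalars determine $w$ colour by colour, so purity holds even when $m=n$.

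For an evaluation module, the action on the homology factors through $\DS_x(U(\fg))=U(\fg_x)$, and $Y(\fg_x)$ maps onto this algebra. We recover the semisimplicity theorem of \cite{HW} for $m+n>2r$.

\subsection{Superdimensions}
If $L(\Psi)$ is finite-dimensional, Theorem \ref{thm} gives
\[
\sdim L(\Psi)=\sum_w(-1)^{\epsilon(w)}\,m(w)\,\sdim L_J(\Psi^w).
\]
When $J$ consists of even vertices, the terms on the right are dimensions of simple modules over an ordinary Yangian or quantum loop algebra.

\subsection{Question}
Our proof needs the isotropic vertices to lie at an end of the diagram, so it does not cover $D(2,1;a)$ or cyclic diagrams. It also fails at roots of unity, in Lemma \ref{bad}. Does semisimplicity hold in these cases, over the full homology of the algebra with respect to $\operatorname{ad}x$?

\begin{thebibliography}{GHSS}
\bibitem[Ba]{Ba} J.~Bao, \emph{A survey of toric quivers and BPS algebras}, arXiv:2301.00663.
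\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[CG]{CG} N.~Chriss, V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).
\bibitem[DS]{DS} M.~Duflo, V.~Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0507198.
\bibitem[Fr]{Fr} H.~Franzen, \emph{On cohomology rings of non-commutative Hilbert schemes and CoHa-modules}, Math. Res. Lett. 23 (2016).
\bibitem[FT]{FT} R.~Frassek, A.~Tsymbaliuk, \emph{Orthosymplectic Yangians}, arXiv:2311.18818.
\bibitem[GH]{GH} M.~Gorelik, Th.~Heidersdorf, \emph{Semisimplicity of the DS functor for the orthosymplectic Lie superalgebra}, Adv. Math. 394 (2022).
\bibitem[GHSS]{GHSS} M.~Gorelik, C.~Hoyt, V.~Serganova, A.~Sherman, \emph{The Duflo--Serganova functor, vingt ans apr\`es}, arXiv:2203.00529.
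\bibitem[GS]{GS} M.~Gorelik, V.~Serganova, \emph{On DS functor for affine Lie superalgebras}, arXiv:1711.10149.
\bibitem[HW]{HW} Th.~Heidersdorf, R.~Weissauer, \emph{Cohomological tensor functors on representations of the general linear supergroup}, arXiv:1406.0321.
\bibitem[Ki]{Ki} A.~King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem[KS]{KS} M.~Kontsevich, Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011).
\bibitem[LY]{LY} W.~Li, M.~Yamazaki, \emph{Quiver Yangian from crystal melting}, arXiv:2003.08909.
\bibitem[Na]{Na} H.~Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. 14 (2001).
\bibitem[Ne]{Ne} A.~Negu\c t, \emph{Quiver moduli and quantum loop algebras}, arXiv:2509.20815.
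\bibitem[Pe]{Pe} Y.-N.~Peng, \emph{Parabolic presentations of the super Yangian $Y(\gl_{M|N})$ associated with arbitrary 01-sequences}, Comm. Math. Phys. 346 (2016).
\bibitem[PR]{PR} M.~Perlman, C.~Raicu, \emph{Hodge ideals for the determinant hypersurface}, Selecta Math. 27 (2021), arXiv:2003.09874.
\bibitem[RSYZ]{RSYZ} M.~Rap\v c\'ak, Y.~Soibelman, Y.~Yang, G.~Zhao, \emph{Cohomological Hall algebras and perverse coherent sheaves on toric Calabi--Yau 3-folds}, arXiv:2007.13365.
\bibitem[Sa]{Sa} M.~Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[Se]{Se} V.~Serganova, \emph{Finite dimensional representations of algebraic supergroups}, Proceedings of the ICM, Seoul, 2014.
\bibitem[Ts]{Ts} A.~Tsymbaliuk, \emph{Shuffle algebra realizations of type $A$ super Yangians and quantum affine superalgebras for all Cartan data}, arXiv:1909.13732.
\bibitem[VV]{VV} M.~Varagnolo, E.~Vasserot, \emph{Quantum loop groups and critical convolution algebras}, arXiv:2302.01418.
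\bibitem[XZ]{XZ} Y.~Xu, R.~B.~Zhang, \emph{Drinfeld realisations of quantum affine superalgebras}, arXiv:1611.06449.
\bibitem[Ya]{Ya} H.~Yamane, \emph{On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras}, Publ. RIMS 35 (1999).
\end{thebibliography}

\end{document}
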